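# A short proof of Rosén's Cauchy non-integral formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosén, building on work of Auscher and Axelsson, proved a Cauchy-type representation and a trace theorem for conormal gradients of solutions to $\operatorname{div}A\nabla u=0$ in the upper half-space, in a scale of spaces indexed by $\alpha\in[-1,1]$. We give a short proof of the whole theorem, including both endpoints. The main new step is an identity, obtained from the product rule, which reduces the trace theory for $\alpha>-1$ to the continuity of translations. The only deep input is the quadratic estimate of Axelsson, Keith and McIntosh, which is already needed to state the theorem.

## 1. The theorem

Let $A(t,x)$ on $\mathbf R^{1+n}_+$ and $B_0(x)$ on $\mathbf R^n$ be bounded, measurable, uniformly accretive matrices acting on $\mathbf C^{(1+n)m}$. Split vectors into normal and tangential parts, and put

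$$
A=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad
B=\begin{bmatrix}a^{-1}&-a^{-1}b\\ca^{-1}&d-ca^{-1}b\end{bmatrix},\qquad
\mathcal E=I-B_0^{-1}B,
$$

$$
D=\begin{bmatrix}0&\operatorname{div}_x\\-\nabla_x&0\end{bmatrix},\qquad
\nabla_Au=\begin{bmatrix}(A\nabla_{t,x}u)_\perp\\ \nabla_xu\end{bmatrix}.
$$

We write $\|\cdot\|$ for the norm of $L_2=L_2(\mathbf R^n)$, and $F_t=F(t,\cdot)$.

**Operators.** The operator $T=DB_0$ is bisectorial with a bounded holomorphic functional calculus (see Section 3). We have

$$
L_2=\mathsf N(T)\oplus\mathcal H,\qquad \mathcal H=\overline{\mathsf R(T)}=\{h\in L_2:\operatorname{curl}_xh_\parallel=0\}.
$$

Let $E^\pm$ be the spectral projections of $T$ for the right and left half-planes, and let $\Lambda=T(E^+-E^-)$. Then $\Lambda$ is injective and sectorial on $\mathcal H$. Its powers and the semigroup $e^{-t\Lambda}$ are defined on $\mathcal H$ and extended by zero on $\mathsf N(T)$. Set

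$$
(Sg)_t=\int_0^\infty k(t-s)g_s\,ds,\qquad k(t)=\Lambda e^{-|t|\Lambda}E^{\operatorname{sgn}t}. \tag{1}
$$

This singular integral is made precise in Section 5.

**Spaces.** Let $W(t,x)=\{(s,y):t/2<s<2t,\ |y-x|<t\}$, and put

$$
W_2F(t,x)=t^{-\frac{1+n}2}\|F\|_{L_2(W(t,x))},\qquad NG(x)=\sup_{|y-x|<t}|G(t,y)|.
$$

The space $\mathcal N=N_{2,2}$ has norm $\|NW_2F\|$. Let $Y_\alpha=L_2(\mathbf R_+,t^\alpha dt;L_2)$. The Carleson–Dahlberg norm of $\mathcal E$ is given by

$$
\|\mathcal E\|_*^2=\sup_{x,r}r^{-n}\mu\{(s,y):|y-x|<r-s\},\qquad
d\mu=\Big(\operatorname*{ess\,sup}_{(s,y)\in W(t,x)}\frac{|\mathcal E(s,y)|^2}{s}\Big)dt\,dx .
$$

Fix $\alpha\in[-1,1]$ and put $\sigma=(\alpha+1)/2$, $Y=Y_\alpha$,

$$
X=\begin{cases}Y_\alpha,&\alpha>-1,\\ \mathcal N,&\alpha=-1,\end{cases}\qquad
\varepsilon=\begin{cases}\|\mathcal E\|_\infty,&|\alpha|<1,\\ \|\mathcal E\|_*,&\alpha=\pm1.\end{cases}
$$

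For a function $v$ with values in a normed space, let $\langle v\rangle_t=\big(t^{-1}\int_t^{2t}\|v_s\|^2ds\big)^{1/2}$. Implicit constants depend only on $n,m,\alpha$ and the boundedness and accretivity constants of $B_0$.

**Theorem** (Rosén [R1, Theorem 1.3]). *Assume $\varepsilon<\infty$.*

**(a)** *Let $u$ be a weak solution of $\operatorname{div}_{t,x}A\nabla_{t,x}u=0$ with $f=\nabla_Au\in X$. Then there is $h^+\in E^+L_2$ such that*

$$
f_t=\Lambda^\sigma e^{-t\Lambda}h^++(S\mathcal Ef)_t\quad\text{for a.e. }t>0. \tag{2}
$$

*Moreover, $v_t=\Lambda^{-\sigma}f_t\in\mathcal H$ exists for a.e. $t$, and with*

$$
h=h^++\int_0^\infty\Lambda^{1-\sigma}e^{-s\Lambda}E^-\mathcal E_sf_s\,ds \tag{3}
$$

*we have*

$$
\|h\|+\sup_{t>0}\langle v\rangle_t\lesssim(1+\varepsilon)\|f\|_X,\qquad
\lim_{t\to0}\langle v-h\rangle_t=0=\lim_{t\to\infty}\langle v\rangle_t. \tag{4}
$$

**(b)** *If also $\alpha\ge0$, then after modification on a null set $v$ is continuous in $L_2$, and*

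$$
\sup_{t>0}\|v_t\|\lesssim(1+\varepsilon)\|f\|_X,\qquad \lim_{t\to0}\|v_t-h\|=0=\lim_{t\to\infty}\|v_t\|.
$$

**(c)** *If $\varepsilon$ is small enough, then $I-S\mathcal E$ is invertible on $X$. For each $h^+\in E^+L_2$, the function $f=(I-S\mathcal E)^{-1}\Lambda^\sigma e^{-t\Lambda}h^+$ is then the conormal gradient of a weak solution, and $\|f\|_X\lesssim\|h^+\|$.*

Rosén states (b) for $\alpha>0$. Our proof also covers the finite energy case $\alpha=0$.

## 2. Earlier proofs, and what is new

The cases $\alpha=\pm1$ and the boundedness of $S$ for $|\alpha|<1$ are due to Auscher and Axelsson [AA1]. Rosén [R1] took these results as input and proved the rest of the case $|\alpha|<1$. He also refined the estimate for $S\mathcal E$ at $\alpha=1$, using the Carleson duality of [HR1].

Two ingredients have simpler proofs than the original ones.

- In [AA2] the weighted bounds for $S$ are deduced from de Simon's theorem [dS] and Schur's lemma. This avoids the operator-valued functional calculus of [AA1].
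- The endpoints need a non-tangential maximal estimate that goes back to [AAH]. Rosén [R2] proved it by pure $L_2$ methods, using a Caccioppoli inequality and auxiliary maximal functions. See also [AS, §9].

The combination of these arguments is the simplest complete proof that I know of. Later work treats degenerate equations [ARR], $L_p$ theory for $t$-independent coefficients [AM], and further properties of the two halves of $S$ [HR2, Hu, AHLR].

What is new here is the proof. Put $g=\mathcal Ef$ and

$$
(\tau_tF)_s=F_{t+s},\qquad K_jF=\int_0^\infty s^j\Lambda^{j+1-\sigma}e^{-s\Lambda}F_s\,ds\quad(j=0,1).
$$

For $-1<\alpha\le1$ we obtain, directly from the differential equation,

$$
\boxed{\ \Lambda^{-\sigma}f_t=E^+K_1\tau_t(4f-2g)+(E^--E^+)K_0\tau_tg.\ } \tag{5}
$$

There is no singular integral in (5), and $t$ enters only through a translation. So the trace is constructed first, by an explicit formula, and the representation (2) comes afterwards. This reverses the order of [AA1, R1]. The table compares the steps.

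| Step | Earlier proofs | This proof |
|---|---|---|
| Traces, $\alpha>-1$ | Four-term splitting of $\Lambda^{-\sigma}S$ [R1], and a separate theory at $\alpha=1$ [AA1] | Identity (5) and translations |
| Representation | Limit of a four-term cut-off identity, then extraction of $h^+$, done separately in three ranges of $\alpha$ | An exact formula on a slab, and one limit for all $\alpha$ |
| Bounds for $S$ | Operator-valued calculus [AA1], or Schur's lemma with a five-term endpoint splitting [AA2] | Plancherel and one kernel bound for all $\alpha$ |
| Maximal estimate | $L_p$ resolvent bounds [AAH], or a Caccioppoli inequality [R2] | Two square functions and one pointwise bound |

Several devices are borrowed. The first-order system is from [AAM1]. Commuting $S$ with the weight, subtracting the kernel $\Lambda e^{-(t+s)\Lambda}$, and the resulting trace argument at $\alpha=-1$ are from [AA1, AA2]. The duality in Lemma 3 is as in [AA1, R1]. Lemma 2 combines the frequency splitting used for quadratic estimates [AKM, AAM2] with the usual Combes–Thomas exponential weight. Identity (5) is in the spirit of Lions' trace method.

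No result of [AA1, AA2, HR1, R1, R2] is assumed below.

## 3. Background

We use two results without proof.

**Functional calculus** ([AKM, Theorem 3.1]; see also [AAM2], and [ADM] for the general theory). For bounded accretive $B_0$, the operator $T=DB_0$ is closed, densely defined and bisectorial of angle $\omega<\pi/2$, and $L_2$ splits as in Section 1. In particular, the resolvents $R_t=(I+itT)^{-1}$, $t\in\mathbf R$, are uniformly bounded. On each open bisector of angle in $(\omega,\pi/2)$, $T$ has a bounded holomorphic functional calculus, and

$$
\int_0^\infty\big(\|\psi(tT)h\|^2+\|\psi(tT)^*h\|^2\big)\frac{dt}t\lesssim_\psi\|h\|^2 \tag{6}
$$

whenever $\psi$ is holomorphic there and $|\psi(z)|\lesssim\min(|z|^c,|z|^{-c})$ for some $c>0$.

It follows that $e^{-t\Lambda}$ is a bounded analytic semigroup on $\mathcal H$, which tends strongly to $0$ as $t\to\infty$, and that

$$
\|\Lambda^\beta e^{-t\Lambda}\|\lesssim_\beta t^{-\beta}\qquad(\beta\ge0). \tag{7}
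$$

All this applies to $DB_0^*$ as well. Since $T^*=B_0^*D=B_0^*(DB_0^*)(B_0^*)^{-1}$, we have

$$
(e^{-t\Lambda})^*=B_0^*\,e^{-t|DB_0^*|}\,(B_0^*)^{-1}. \tag{8}
$$

**Classical maximal inequalities** ([St, Chapters I and II]). The Hardy–Littlewood maximal operator $M$ is bounded on $L_2$. Carleson's embedding theorem gives $\iint|G|^2d\mu\lesssim\|\mathcal E\|_*^2\|NG\|^2$.

From now on $L_2^{\rm loc}$ means $L_2^{\rm loc}((0,\infty);L_2)$, and "compact support" refers to the variable $t\in(0,\infty)$. We put $R=R_1$. This operator is injective and commutes with the functional calculus. The operators $TR$ and $\Lambda^\beta R$, $0\le\beta\le1$, are bounded.

**The first-order system.** Let $f\in L_2^{\rm loc}$ and $g=\mathcal Ef$. Then $f$ is the conormal gradient of a weak solution if and only if $f$ is $\mathcal H$-valued and

$$
(Rf)'=TR(g-f) \tag{9}
$$

as $L_2$-valued distributions in $t$.

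To see this, let $G=((Bf)_\perp,f_\parallel)$. Then $AG=(f_\perp,(Bf)_\parallel)$, and $f=\nabla_Au$ means $G=\nabla_{t,x}u$. By the Poincaré lemma, $f$ comes from a solution exactly when $\operatorname{curl}G=0$ and $\operatorname{div}AG=0$. These equations say that $f$ is $\mathcal H$-valued and $\partial_tf+DBf=0$. Since $Bf=B_0(f-g)$, the last equation means

$$
(f,\psi)'=(g-f,T^*\psi)\qquad\text{for all }\psi\in C_c^\infty(\mathbf R^n).
$$

These $\psi$ form a core for $D$, so we may equivalently take all $\psi\in\mathsf D(D)=R^*L_2$. This is (9).

## 4. Three estimates

**Lemma 1.** *We have*

$$
\sup_t\langle F\rangle_t\lesssim\|F\|_{\mathcal N}\lesssim\|F\|_{Y_{-1}},\qquad
\big\||\mathcal E|F\big\|_{Y_{-1}}\lesssim\|\mathcal E\|_*\|F\|_{\mathcal N},\qquad
\|\mathcal E\|_\infty\lesssim\|\mathcal E\|_*.
$$

*In particular, $\|\mathcal EF\|_Y\lesssim\varepsilon\|F\|_X$ for every $\alpha\in[-1,1]$.*

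*Proof.* Fubini's theorem and the definitions give

$$
\int_{\mathbf R^n}W_2F(t,x)^2dx=\frac{c_n}t\int_{t/2}^{2t}\|F_s\|^2ds, \tag{10}
$$

$$
NW_2F(x)^2\lesssim\sup_{t>0}\int_{t/2}^{2t}\Big(s^{-n}\int_{|y-x|<4s}|F(s,y)|^2dy\Big)\frac{ds}s. \tag{11}
$$

The lower bound for $\|F\|_{\mathcal N}$ follows from (10). For the upper bound, enlarge $(t/2,2t)$ to $(0,\infty)$ in (11) and integrate in $x$.

Integrating (10) against $dt/t$ and using Carleson's theorem, we get

$$
\big\||\mathcal E|F\big\|_{Y_{-1}}^2\approx\iint W_2(|\mathcal E|F)^2\,\frac{dt\,dx}t\le2\iint(W_2F)^2d\mu\lesssim\|\mathcal E\|_*^2\|F\|_{\mathcal N}^2.
$$

Finally, let $Q$ be the ball with centre $(t_0,x_0)$ and radius $t_0/4$. Then $Q\subset W(t,x)$ for all $(t,x)\in Q$. Hence $t_0^n\|\mathcal E\|^2_{L_\infty(Q)}\lesssim\mu(Q)\le(2t_0)^n\|\mathcal E\|_*^2$. ∎

Thus $X$ embeds continuously in $L_2^{\rm loc}$. It is complete by Fatou's lemma.

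**Lemma 2.** *For $h\in L_2$,*

$$
\|e^{-t\Lambda}h\|_{\mathcal N}+\|(e^{-t\Lambda})^*h\|_{\mathcal N}\lesssim\|h\|.
$$

*For every $\alpha\in[-1,1]$, the operator $(Ch)_t=\Lambda^\sigma e^{-t\Lambda}h$ is bounded from $L_2$ to $X$.*

*Proof.* For $\sigma>0$ the bound for $C$ is (6). By (8), it remains to estimate $\|e^{-t\Lambda}h\|_{\mathcal N}$ for $h\in\mathcal H$. Let $P_th(y)$ be the mean of $h$ over the ball of radius $t$ about $y$, and write

$$
e^{-t\Lambda}h=(e^{-t\Lambda}-R_t)h+R_t(h-P_th)+R_tP_th.
$$

The first term is bounded in $Y_{-1}\subset\mathcal N$ by (6).

For the second term, note that $D^2=-\Delta$ on $\mathcal H$. Hence $h-P_th=tDw_t$, where $w_t=t^{-1}D(-\Delta)^{-1}(I-P_t)h$. The symbol of $I-P_t$ is $O(\min(|t\xi|^2,1))$, so

$$
|\widehat{w_t}(\xi)|\lesssim\min(|t\xi|,|t\xi|^{-1})\,|\hat h(\xi)|.
$$

Plancherel's theorem gives $\|w\|_{Y_{-1}}\lesssim\|h\|$. Since

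$$
R_t(h-P_th)=R_t\,tT\,B_0^{-1}w_t=-i(I-R_t)B_0^{-1}w_t,
$$

the second term is also bounded in $Y_{-1}$.

For the third term $z_t=R_tP_th$, fix $t$ and $x$, and let $\rho(y)=e^{-\delta|y-x|/t}$. Then

$$
(I+itT)(\rho z_t)=\rho P_th+it[D,\rho]B_0z_t,
$$

where $t[D,\rho]$ is multiplication by a matrix of norm at most $t|\nabla\rho|\le\delta\rho$. Therefore $\|\rho z_t\|\lesssim\|\rho P_th\|+\delta\|\rho z_t\|$. Fix $\delta>0$ so small that the last term can be absorbed. Since $|P_th(y)|\le(1+|y-x|/t)^nMh(x)$, we obtain

$$
\int_{|y-x|<4t}|z_t(y)|^2dy\lesssim\|\rho P_th\|^2\lesssim t^nMh(x)^2.
$$

By (11), $NW_2z\lesssim Mh$ pointwise, so $\|z\|_{\mathcal N}\lesssim\|h\|$. ∎

We read the integrals $K_jF$ as limits in $L_2$ of $\int_a^b$, as $a\to0$ and $b\to\infty$.

**Lemma 3.** *The operator $K_j:Y\to\mathcal H$ is bounded if $(j,\alpha)\ne(0,1)$. For every $\alpha\in[-1,1]$ and $F\in X$, the integral $K_0\mathcal EF$ converges, and $\|K_0\mathcal EF\|\lesssim\varepsilon\|F\|_X$.*

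*Proof.* Let $F\in Y$ have compact support, and let $\phi\in L_2$. If $(j,\alpha)\ne(0,1)$, then $j+1-\sigma>0$, and (6) gives

$$
|(K_jF,\phi)|\le\int_0^\infty\|s^\sigma F_s\|\,\big\|\big((s\Lambda)^{j+1-\sigma}e^{-s\Lambda}\big)^*\phi\big\|\frac{ds}s\lesssim\|F\|_Y\|\phi\|.
$$

If $\alpha=1$, then Lemmas 1 and 2 give

$$
|(K_0\mathcal EF,\phi)|\le\|F\|_{Y_1}\,\|\mathcal E_s^*(e^{-s\Lambda})^*\phi\|_{Y_{-1}}\lesssim\varepsilon\|F\|_{Y_1}\|\phi\|.
$$

For general $F\in Y$ we have $1_{(a,b)}F\to F$ in $Y$. So the integrals converge and obey the same bounds. For $\alpha<1$, the claim about $K_0\mathcal E$ follows from the bound for $K_0$ and Lemma 1. ∎

## 5. The operator $S$

Let $\mathcal G$ be the span of the functions $\eta(t)\phi$, where $\eta\in C_c(0,\infty)$ and $\phi$ lies in the dense subspace $\mathsf N(T)+(\mathsf D(T)\cap\mathsf R(T))$ of $L_2$. For such $\phi$, (7) gives $\|k(t)\phi\|\lesssim_\phi\min(1,t^{-2})$. So for $g\in\mathcal G$, the integral (1) is an absolutely convergent convolution on $\mathbf R$. For real $\nu\neq0$,

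$$
\int_{\mathbf R}e^{-i\nu t}k(t)\phi\,dt=\Lambda(\Lambda+i\nu)^{-1}E^+\phi+\Lambda(\Lambda-i\nu)^{-1}E^-\phi=T(i\nu+T)^{-1}\phi .
$$

The multiplier $q(\nu)=T(i\nu+T)^{-1}=I-R_{-1/\nu}$ is uniformly bounded and has range in $\mathcal H$. By Plancherel's theorem, $S$ extends to a bounded operator on $Y_0$, and $Sg$ is $\mathcal H$-valued.

For compactly supported $g\in Y_0$ we have

$$
R(Sg)_t=\int_0^\infty Rk(t-s)g_s\,ds\quad\text{for a.e. }t, \tag{12}
$$

$$
(RSg)'=TR(g-Sg). \tag{13}
$$

Indeed, $Rk(t)$ is uniformly bounded, so (12) follows on approximating $g$ by elements of $\mathcal G$ supported in a fixed compact interval. Equation (13) is the identity $i\nu Rq(\nu)=TR(I-q(\nu))$.

Put $\Pi=0$ if $|\alpha|<1$, and $\Pi=E^\pm$ if $\alpha=\pm1$.

**Lemma 4.** *The operator $U=S-C\Pi K_0$, defined on compactly supported functions, extends to a bounded operator on $Y$.*

*Proof.* A kernel $\kappa(t,s)\ge0$ that is homogeneous of degree $-1$ defines an operator on $L_2(\mathbf R_+)$ of norm at most $\int_0^\infty\kappa(r,1)r^{-1/2}dr$. This classical test follows by substituting $s=t/r$ and using Minkowski's inequality.

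The operator $C\Pi K_0$ has kernel $\Lambda e^{-(t+s)\Lambda}\Pi$, of norm $\lesssim(t+s)^{-1}$. By the test, it is bounded on $Y_0$, and hence so is $U$.

The kernel $U(t,s)=k(t-s)-\Lambda e^{-(t+s)\Lambda}\Pi$ satisfies

$$
\|U(t,s)\|\lesssim\frac{\theta(t/s)}{|t-s|},\qquad
\theta(r)=\begin{cases}1,&|\alpha|<1,\\ \min(1,r^{-\alpha}),&\alpha=\pm1.\end{cases}
$$

Where $\theta=1$, this follows from (7). Where $\theta<1$, we have $\Pi=E^{\operatorname{sgn}(t-s)}$, so

$$
\|U(t,s)\|=\Big\|\int_{|t-s|}^{t+s}\Lambda^2e^{-r\Lambda}\Pi\,dr\Big\|\lesssim\frac1{|t-s|}-\frac1{t+s}=\frac{2\min(s,t)}{|t-s|(t+s)}.
$$

For $g\in\mathcal G$, put $\tilde g_s=s^{\alpha/2}g_s$. Then $\tilde g\in\mathcal G$, and

$$
t^{\alpha/2}(Ug)_t=(U\tilde g)_t+\int_0^\infty\big((t/s)^{\alpha/2}-1\big)U(t,s)\tilde g_s\,ds .
$$

The test applies to the last integral, because

$$
\int_0^\infty\frac{|r^{\alpha/2}-1|}{|r-1|}\,\theta(r)\,\frac{dr}{\sqrt r}<\infty\qquad\text{for every }\alpha\in[-1,1].
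$$

Hence $\|Ug\|_Y\lesssim\|\tilde g\|_{Y_0}=\|g\|_Y$. The approximation used for (12) extends this bound to all compactly supported $g$. ∎

Now let $F\in X$ and $g=\mathcal EF$. By Lemmas 1–4, the limit

$$
Sg:=\lim_{a\to0,\ b\to\infty}S(1_{(a,b)}g)=Ug+C\Pi K_0g \tag{14}
$$

exists in $X$, and

$$
\|S\mathcal EF\|_X\lesssim\varepsilon\|F\|_X. \tag{15}
$$

The limit also holds in $L_2^{\rm loc}$, so $Sg$ is $\mathcal H$-valued and satisfies (13).

In [AA1, R1], $S$ is defined by smooth truncations of (1). That gives the same operator: the two definitions agree on $\mathcal G$ by dominated convergence, and then in general by continuity.

## 6. Translations

Here $C_0$ denotes the continuous functions on $[0,\infty)$ that vanish at infinity, with the supremum norm.

**Lemma 5.** *Let $\alpha>-1$, $F\in Y$ and $\Phi_t=\tau_tF$.*

1. *If $\alpha\ge0$, then $\Phi\in C_0(Y)$, with norm at most $\|F\|_Y$.*
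2. *If $\alpha<0$, then $\Phi_t\in Y$ for a.e. $t$. With averages taken in the norm of $Y$,*
$$
\sup_t\langle\Phi\rangle_t\lesssim\|F\|_Y,\qquad\lim_{t\to0}\langle\Phi-F\rangle_t=0=\lim_{t\to\infty}\langle\Phi\rangle_t.
$$
3. *If $\alpha=1$, then $t\mapsto K_0\tau_t(\mathcal EF)$ lies in $C_0(\mathcal H)$, with norm $\lesssim\varepsilon\|F\|_Y$.*

*Proof.* The weight $s^\alpha$ is integrable at $0$. So the continuity and the limits in (1) and (2) are clear when $F$ is continuous with compact support. By density, only the bounds need proof.

For (1), we have $\|\tau_tF\|_Y^2=\int_t^\infty\|F_r\|^2(r-t)^\alpha dr\le\|F\|_Y^2$.

For (2), Fubini's theorem gives

$$
\langle\Phi\rangle_t^2=\int_t^\infty\|F_r\|^2\Big(\frac1t\int_t^{\min(r,2t)}(r-s)^\alpha ds\Big)dr .
$$

If $r\ge4t$, then $r-s\ge r/2$, and the bracket is $\lesssim r^\alpha$. If $t<r<4t$, the bracket is at most $t^{-1}\int_0^ts^\alpha ds\lesssim r^\alpha$.

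For (3), first let $F$ have compact support, and put $g=\mathcal EF$. Then $K_0\tau_tg$ vanishes for large $t$. It is continuous in $t$, because $K_0$ is bounded on $L_1(\mathbf R_+;L_2)$ and translations are continuous there. Moreover,

$$
K_0\tau_tg=K_0\mathcal E(1_{(t,\infty)}F)+\int_t^\infty\big(e^{-(s-t)\Lambda}-e^{-s\Lambda}\big)g_s\,ds .
$$

Lemma 3 bounds the first term. By (7), the difference of semigroups has norm $\lesssim\min(1,t/(s-t))\lesssim t/s$. By Cauchy–Schwarz, the second term is therefore $\lesssim\|g\|_{Y_1}\lesssim\varepsilon\|F\|_Y$. For general $F$, this bound shows that $K_0\tau_t(1_{(a,b)}\mathcal EF)$ converges uniformly in $t$ as $a\to0$, $b\to\infty$. ∎

## 7. Proof of the theorem

Let $f\in X$ be as in (a), and put $g=\mathcal Ef\in Y$. Write $f^\pm=E^\pm Rf$ and $g^\pm=E^\pm Rg$. By (9),

$$
(f^\pm)'=\pm\Lambda(g^\pm-f^\pm),\qquad \Lambda f^\pm,\ \Lambda g^\pm\in L_2^{\rm loc}.
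$$

So $f^\pm$ agree with locally absolutely continuous functions on a set $\Omega\subset\mathbf R_+$ of full measure. All points $a,t,b$ below are taken in $\Omega$. The product rule gives

$$
\partial_s\big[e^{-(t-s)\Lambda}f_s^+\big]=\Lambda e^{-(t-s)\Lambda}g_s^+ \tag{16}
$$

for $0<s<t$, and

$$
-\partial_s\big[e^{-s\Lambda}f^-_{t+s}\big]=\Lambda e^{-s\Lambda}g^-_{t+s}, \tag{17}
$$

$$
-\partial_s\big[(I+2s\Lambda)e^{-s\Lambda}f^+_{t+s}\big]=s\Lambda^2e^{-s\Lambda}(4f^+-2g^+)_{t+s}-\Lambda e^{-s\Lambda}g^+_{t+s} \tag{18}
$$

for $s>0$. The factor $I+2s\Lambda$ is chosen so that $f$ appears on the right only under the kernel of $\Lambda^\sigma K_1$. This matters because $K_1$ remains bounded at $\alpha=1$.

The operators in the square brackets are uniformly bounded. They tend strongly to the identity on $\mathcal H$ as $s\to t$ in (16), and as $s\to0$ in (17) and (18). The right-hand sides are integrable up to these endpoints. Hence the identities may be integrated up to these endpoints.

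### Step 1. Traces for $\alpha>-1$

Since $f\in Y$ and $\int_1^\infty t^\alpha dt=\infty$, there are $b_k\to\infty$ with $\|f_{b_k}\|\to0$. Add (17) and (18), integrate over $0<s<b_k-t$, and let $k\to\infty$. By Lemmas 3 and 5, the result for a.e. $t$ is

$$
Rf_t=\Lambda^\sigma Rv_t,\qquad v_t:=E^+K_1\tau_t(4f-2g)+(E^--E^+)K_0\tau_tg .
$$

To cancel $R$, apply $(I+iT)R_\delta$, which gives $R_\delta f_t=\Lambda^\sigma R_\delta v_t$. As $\delta\to0$, we have $R_\delta\to I$ strongly. Since $\Lambda^\sigma$ is closed, $f_t=\Lambda^\sigma v_t$. This proves (5).

The formula for $v_t$ also defines $v_0$. Apply the bounded operators of Lemma 3 to Lemma 5(1) and (2), and use Lemma 5(3) for the $K_0$ term when $\alpha=1$. This gives (4) and (b), with $v_0$ in place of $h$.

Set $h^+=E^+v_0$. Since $E^-v_0=E^-K_0g$, the vector $v_0$ is exactly the vector $h$ in (3).

### Step 2. The representation, for all $\alpha$

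For $a<t<b$, integrate (16) over $(a,t)$ and (17) over $(0,b-t)$. Add the results, use (12), and cancel the injective operator $R$. For a.e. $t\in(a,b)$ this gives the Cauchy formula on a slab:

$$
f_t=e^{-(t-a)\Lambda}E^+f_a+e^{-(b-t)\Lambda}E^-f_b+\big(S(1_{(a,b)}g)\big)_t. \tag{19}
$$

We choose $a_k\to0$ and $b_k\to\infty$ such that $(f_{b_k})$ is bounded, $f_{a_k}=\Lambda^\sigma v_{a_k}$, and $E^+v_{a_k}\to h^+$ weakly.

- For $\alpha>-1$, this is possible by Step 1.
- For $\alpha=-1$, we have $v=f$, and $\sup_t\langle f\rangle_t\lesssim\|f\|_X$ by Lemma 1. So we can choose both sequences with $\|f_{a_k}\|+\|f_{b_k}\|\lesssim\|f\|_X$. After passing to a subsequence, define $h^+$ as the weak limit of $E^+f_{a_k}$. Then $h^+\in E^+L_2$ and $\|h^+\|\lesssim\|f\|_X$.

Now let $k\to\infty$ in (19). Since $\Lambda^\sigma e^{-(t-a_k)\Lambda}\to\Lambda^\sigma e^{-t\Lambda}$ in operator norm, the first term tends weakly to $\Lambda^\sigma e^{-t\Lambda}h^+$. The second term tends weakly to $0$, because $(e^{-r\Lambda})^*\to0$ strongly as $r\to\infty$, by (8). By (14), the third term tends to $(Sg)_t$ for a.e. $t$, along a subsequence. This proves (2).

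### Step 3. Traces for $\alpha=-1$

Here $h=h^++E^-K_0g$, so the bounds in (4) follow from Step 2 and Lemma 3. By (2) and (14),

$$
f_t=e^{-t\Lambda}h+(Ug)_t,\qquad Ug\in Y_{-1}.
$$

The first term tends to $h$ as $t\to0$, and to $0$ as $t\to\infty$. The second satisfies

$$
\langle Ug\rangle_t^2\le2\int_t^{2t}\|(Ug)_s\|^2\frac{ds}s,
$$

which tends to $0$ in both limits. This completes the proof of (a) and (b).

### Step 4. The converse

By (15), $I-S\mathcal E$ is invertible on $X$ by a Neumann series when $\varepsilon$ is small. Let $h^+\in E^+L_2$ and $f=(I-S\mathcal E)^{-1}Ch^+$. Lemma 2 gives $\|f\|_X\lesssim\|h^+\|$.

With $g=\mathcal Ef$ we have $f=Ch^++Sg$, so $f$ is $\mathcal H$-valued. Since $T=\Lambda$ on $E^+L_2$, we have $(RCh^+)'=-TRCh^+$. Adding (13) gives (9). Hence $f$ is the conormal gradient of a weak solution, which proves (c). ∎
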